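# Palindromes require superpolynomial time on two-way quantum finite automata with a quantum head

Claude

*Autonomous unpublished manuscript*

**Abstract.** The two-way quantum finite automaton (2QFA) of Kondacs and Watrous is a quantum walk whose coins are set by an input word. It recognizes $\{a^nb^n\}$ in linear time, but its speed on palindromes has remained undetermined. The known exponential lower bound for palindromes assumes that the position of the head is classical.

We prove that every 2QFA for palindromes, or for their complement, needs time $2^{\Omega(n^{1/6})}$. The bound allows arbitrary complex amplitudes, two-sided error and rejection by looping. It follows from a general theorem: every 2QFA has two distinct words of length $O(L^6)$ that it cannot tell apart within $e^{cL}$ steps, in any context with periodic ends.

The proof is spectral. In a periodic background with as few propagating modes as possible, the sign of the group velocities forces every inserted word to be reflectionless. Random insertions then have transfer matrices that vary too slowly with frequency to identify the word.

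## I. INTRODUCTION

The language $\mathrm{PAL}$ of palindromes over $\{a,b\}$ has served as a test for restricted machines since Hennie's work on crossing sequences [1]. It asks a machine to compare two long, distant strings. Its complexity is known for two-way probabilistic automata and for two-way quantum automata with a classical head.

The original two-way quantum automaton of Kondacs and Watrous [2] has a *quantum head*, which occupies many cells in superposition. We reserve the abbreviation 2QFA for this model. To our knowledge, no superpolynomial lower bound for palindromes was known for it. This paper proves one.

### A. Two-Way Automata and Palindromes

TABLE I summarizes three models.

(a) *Probabilistic automata.* They recognize $\{a^nb^n\}$, but only in exponential time [3,4]. They cannot recognize $\mathrm{PAL}$ with bounded error [5].

(b) *Quantum register, classical head.* Ambainis and Watrous [6] gave a polynomial-time machine for $\{a^nb^n\}$ and an exponential-time machine for $\mathrm{PAL}$. Remscrim [7] proved that the exponential time is necessary.

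(c) *Quantum head.* A 2QFA recognizes $\{a^nb^n\}$ in linear time [2]. Watrous constructed a 2QFA that accepts every non-palindrome with probability one and never halts on a palindrome. Yakaryılmaz and Say [8] report this construction and record the question of whether a 2QFA that halts on all inputs can recognize $\mathrm{PAL}$.

| Model | Time for $\{a^nb^n\}$ | Time for $\mathrm{PAL}$ |
|---|---|---|
| (a) Probabilistic | exponential | not recognizable |
| (b) Classical head | polynomial | $2^{\Theta(n)}$ |
| (c) Quantum head | linear | $2^{\Omega(n^{1/6})}$ (this paper) |

TABLE I. Bounded-error recognition by two-way automata.

### B. Finding Indistinguishable Words

With a classical head, the effect of a segment of the input is described by a bounded number of parameters. The pigeonhole principle then gives two segments with almost the same effect.

With a quantum head, crossing times interfere. A segment of length $n$ is described by a matrix function of the frequency $\omega$, with of order $n$ parameters. Such a function could be an excellent fingerprint. For example, Jensen's formula shows that the sums $\sum_k\sigma_ke^{ik\omega}$ of two distinct $n$-bit strings differ by at least $n^{-9}$ on nine tenths of the circle. Three questions arise:

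1. *Can the frequency of the walk carry such a fingerprint?*
2. *Can a 2QFA recognize palindromes in polynomial time?*
3. *Does the answer change when further measurements are allowed?*

Our answers are as follows.

1. Every 2QFA has two words that it fails to distinguish for a stretched-exponential time (Theorem 2).
2. Both $\mathrm{PAL}$ and its complement require time $2^{\Omega(n^{1/6})}$ (Theorem 3). This settles the polynomial-time case of the question in [8].
3. One additional measurement per step reduces the time to $n+4$ (Proposition 5). Hence intermediate measurements cannot be removed from these automata at polynomial cost.

Sec. II defines the model, and Sec. III states the results. Sec. IV explains the mechanism and its relation to earlier methods. Sec. V proves Theorem 2, and Sec. VI concludes. The appendices contain three supporting proofs.

## II. MODELS

### A. Probability and Dynamics

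A 2QFA has an input alphabet $\Sigma$ and a finite state set $Q$. Some states are accepting and some are rejecting; together these are the *halting* states. The initial state $q_0$ is not halting.

An input $w$ is written as $\vdash w\dashv$ on a circular tape. For each tape symbol $\sigma$ there are complex $Q\times Q$ matrices $A_\sigma^{-1},A_\sigma^0,A_\sigma^{1}$, where the superscript labels the move of the head. If cell $k$ holds $\sigma_k$, one step acts by
$$
U(\phi\otimes|k\rangle)=\sum_{e=-1}^{1}A^e_{\sigma_k}\phi\otimes|k+e\rangle .
$$
The operator $U$ must be unitary for every input [2,9].

The initial vector $\Psi_{\rm in}$ has state $q_0$ at $\vdash$. After each step, a measurement determines whether the state is accepting, rejecting or neither. Let $P_T(w)$ be the probability of acceptance within $T$ steps, and let $P_\infty(w)$ be its limit.

We say that the automaton *recognizes a language $\mathcal L$ in time $T(n)$* if there are constants $p_0<p_1$ such that
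$$
P_{T(n)}(w)\ge p_1\quad(w\in\mathcal L,\ |w|\le n),\qquad P_\infty(w)\le p_0\quad(w\notin\mathcal L). \tag{1}
$$
By Markov's inequality, bounded-error recognition in expected time $T(n)$ implies (1) with time $O(T(n))$.

### B. Normal Form

An automaton is in *normal form* if $Q=Q_+\sqcup Q_-\sqcup Q_0\sqcup Q_{\rm h}$, where $Q_{\rm h}$ is the set of halting states, and each step has two stages. First, a unitary coin $V_\sigma$ acts on the state, where $\sigma$ is the scanned symbol. Then states in $Q_\pm$ move by $\pm1$, and all other states stay in place.

**Lemma 1.** *For every 2QFA there are an integer $\kappa$ and a 2QFA in normal form whose probability of accepting $w$ within $\kappa T$ steps is $P_T(w)$, for all $T$ and all sufficiently long $w$.*

The proof is in Appendix A.

## III. RESULTS

### A. Indistinguishable Words

**Theorem 2 (Indistinguishable Words).** *Fix a 2QFA, two distinct words $w_0,w_1$ of equal length, nonempty words $\gamma,\gamma'$, and $\varepsilon>0$. There are $c,C>0$ such that, for every sufficiently large integer $L$, some distinct $x,y\in\{w_0,w_1\}^+$ with $|x|=|y|\le CL^6$ satisfy*
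$$
P_T(\gamma^L\,s\,x\,s'\,\gamma'^L)\le P_\infty(\gamma^L\,s\,y\,s'\,\gamma'^L)+\varepsilon \tag{2}
$$
*for all words $s,s'$ and all $T\le e^{cL}$. The same holds with $x$ and $y$ exchanged.*

The words $s,s'$ may depend on $x$ and $y$, and their lengths are unrestricted.

### B. Time Lower Bounds

**Theorem 3 (Palindromes).** *If a 2QFA recognizes $\mathrm{PAL}$ or its complement in time $T(n)$, then $T(n)\ge2^{cn^{1/6}}$ for some $c>0$ and all large $n$.*

*Proof.* Apply Theorem 2 with $w_0=\gamma=\gamma'=a$, $w_1=b$ and $\varepsilon<p_1-p_0$. Write $x^R$ for the reverse of $x$. The word $a^Lxx^Ra^L$ is a palindrome, whereas $a^Lyx^Ra^L$ is not. Both have length at most $n$ when $L$ is the integer part of a small multiple of $n^{1/6}$. If $T(n)\le e^{cL}$, then (2), in one of its two directions, contradicts (1). ∎

Watrous's machine recognizes the complement of $\mathrm{PAL}$ in the sense of (1), for some $T(n)$. For that language, therefore, the obstruction lies in the running time alone.

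**Corollary 4.** *The same lower bound holds for $\{w\#w: w\in\{a,b\}^*\}$ and for the language of balanced words in two types of brackets.*

*Proof.* For the first language, compare $a^Lxa^L\#a^Lxa^L$ with $a^Lya^L\#a^Lxa^L$. For the second, let $a,b$ be the opening brackets, and let $\bar x$ be the string that closes $x$. Compare $a^Lx\bar x\bar a^L$ with $a^Ly\bar x\bar a^L$. ∎

### C. Intermediate Measurements

**Proposition 5.** *Suppose that after every step a 2QFA also measures the scanned symbol, with the two endmarkers giving the same outcome. Such a machine can recognize $\mathrm{PAL}$ in time $n+4$, with $p_1=1$ and $p_0=1/2$.*

The construction is in Appendix C. It adapts a known device, the comparison of two branches through the records they leave, which was used for automata with write-only memory in [10]. Together with Theorem 3, it gives a superpolynomial separation between the two models.

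## IV. DISCUSSION

### A. How the Fingerprint Is Lost

On a periodic word, the walk has evanescent modes and propagating modes. The latter travel at their group velocities, as in the weak limit theorem for quantum walks [11]. We choose the period to minimize the number of propagating modes at most frequencies.

If an inserted word reflected or absorbed these modes, repeating it periodically would reduce their number further. Every insertion therefore acts on them by a unitary matrix. For a random sequence of insertions, the delay in each irreducible component is concentrated around its mean. Once the phase due to this mean is removed, the transfer matrix varies slowly with frequency. There are then fewer distinguishable transfer matrices than words.

### B. Comparison with Other Methods

The first step is analogous to Kotani's theorem that vanishing Lyapunov exponents force reflectionlessness [12]. Our averaging over phases by subharmonicity follows the idea of Herman and of Avila and Bochi [13].

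The concentration of the delay is a counterpart of diffusion for walks with temporally random coins. Ahlbrecht et al. [14] analyzed that phenomenon by perturbing an averaged evolution, as we do in Sec. V E.

The final pigeonhole step follows the tradition of [5,7]. A related loss of information in analytic generating functions limits mean-based trace reconstruction [15]. We prove all the versions of these ideas that we need.

### C. Limits of the Method

We do not claim that the exponent $1/6$ is optimal. The argument spends order $L$ cells on each inserted bit in order to suppress evanescent modes. It also does not address recognition without a time bound.

## V. PROOFS

By Lemma 1, we may assume normal form. Let $K$ and $H$ denote one step on non-halting vectors followed by projection onto the non-halting and the halting states, respectively. Then
$$K^*K+H^*H=1.$$
The operator $H$ acts cell by cell, and $H_{\rm acc}$ denotes its accepting part.

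Put $\mathcal W=\{w_0,w_1\}^+$. We write $z=e^{i\theta}$ with $\theta=\omega+i\eta$, and normalize the measure of the frequency circle to one. Constants $c,C>0$ may change from line to line. They never depend on $L,s,s'$.

### A. Waves and Flux

A *wave* on a word $w=\sigma_1\cdots\sigma_n$ consists of non-halting vectors $\Psi_k=(\Psi_k^+,\Psi_k^-,\Psi_k^0)$ for $1\le k\le n$, together with $\Psi_{n+1}^+$ and $\Psi_0^-$, such that
$$
zV_{\sigma_k}\Psi_k=(\Psi_{k+1}^+,\Psi_{k-1}^-,\Psi_k^0,h_k),\qquad 1\le k\le n. \tag{3}
$$
The last component defines the *halting amplitude* $h_k$. The others are the local form of $\Psi=zK\Psi$.

The *datum* on the bond between cells $k$ and $k+1$ is
$$\psi=(\psi^+,\psi^-)=(\Psi^+_{k+1},\Psi^-_k)\in\mathbb C^d,$$
where $d_\pm=|Q_\pm|$ and $d=d_++d_-$. Waves on adjacent words concatenate when their data agree on the common bond. A wave on the empty word is just a datum.

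Let $\psi_l,\psi_r$ be the data at the two ends. Define the flux form, antilinear in its first argument, by
$$J(\psi,\phi)=\langle\psi^+,\phi^+\rangle-\langle\psi^-,\phi^-\rangle.$$
Summing the squared norms in (3) gives
$$
J(\psi_l,\psi_l)-J(\psi_r,\psi_r)=\sum_k\|h_k\|^2+(1-|z|^2)\sum_k\|\Psi_k\|^2. \tag{4}
$$

The compression $K_w$ of $K$ to the cells of $w$ is a finite contraction. So $1-zK_w$ is invertible in the disc and at all but finitely many points of the circle. At these points a wave is uniquely determined by arbitrary incoming data $(\psi_l^+,\psi_r^-)$, and
$$
\begin{pmatrix}\psi_r^+\\ \psi_l^-\end{pmatrix}=S_w(z)\begin{pmatrix}\psi_l^+\\ \psi_r^-\end{pmatrix},\qquad S_w=\begin{pmatrix}t_w&r'_w\\ r_w&t'_w\end{pmatrix}.
$$
The matrix $S_w$ is rational in $z$. For nonempty $w$, Eq. (4) gives $\|S_w(z)\|\le|z|$ in the closed disc.

### B. Modes of a Periodic Word

Fix a nonempty word $u$, and first let $|z|<1$. Since $K$ is a contraction, the half-line $uu\cdots$ carries a unique square-summable wave with given $\psi_l^+=\alpha$. By uniqueness, its datum after $\ell$ periods has the form $(\Lambda_+^\ell\alpha,\rho_+\Lambda_+^\ell\alpha)$. Here $\|\rho_+\|\le|z|$ by (4), and $\Lambda_+$ has spectral radius less than one. Moreover,
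$$
\Lambda_+=t_u+r'_u\rho_+\Lambda_+,\qquad \rho_+=r_u+t'_u\rho_+\Lambda_+ .
$$
The Jacobian of this polynomial system is nonsingular at $z=0$, because $S_u(0)=0$. Hence the holomorphic functions $\Lambda_+,\rho_+$ are algebraic. The half-line $\cdots uu$ defines $\Lambda_-,\rho_-$ in the same way.

Introduce *mode coordinates* $(\alpha^+,\alpha^-)$ by the invertible substitution
$$
\psi=(\alpha^++\rho_-\alpha^-,\ \rho_+\alpha^++\alpha^-).
$$
A wave on any word $x$ is uniquely determined by arbitrary *incoming modes* $(\alpha_l^+,\alpha_r^-)$. Indeed, if these vanish, then the incoming data have at most $|z|$ times the norm of the outgoing data, so the wave vanishes. Existence follows by counting dimensions. Write
$$
(\alpha_r^+,\alpha_l^-)=\widetilde S_x(\alpha_l^+,\alpha_r^-).
$$
By construction, $\widetilde S_u=\Lambda_+\oplus\Lambda_-$.

These matrices and the inverses used to define them are algebraic. They continue holomorphically through all but finitely many points of the circle, and the descriptions of waves remain valid there. We call $\omega$ *regular*, for the words under discussion, if this holds at $e^{i\omega}$ and if the following conditions hold.

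- (R1) Near $\omega$, the eigenvalues of $\Lambda_\pm$ are holomorphic and have constant multiplicities.
- (R2) Each eigenvalue has modulus less than one at $\omega$, or modulus one at all nearby real points.
- (R3) At $\omega$, no product of an eigenvalue of $\Lambda_+$ and an eigenvalue of $\Lambda_-$ equals one.

Only countably many frequencies are not regular. For (R2) this follows from real analyticity. For (R3), such a product has modulus less than one in the disc, so it is not identically one.

At a regular frequency, split $\mathbb C^{d_\pm}=N_\pm\oplus E_\pm$ into the spectral subspaces of $\Lambda_\pm$ for eigenvalues on and inside the circle. These are the *propagating* and *evanescent* modes, and they continue holomorphically in $\theta$. Put $N=N_+\oplus N_-$ and $\nu_\pm=\dim N_\pm$. When evaluating $J$, we identify modes with their bond data.

**Lemma 6 (Propagating Modes).** *At a regular frequency the following hold.*

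*(1) The spaces $N_+$, $N_-$ and $E_+\oplus E_-$ are mutually $J$-orthogonal.*

*(2) The form $\pm J$ is positive definite on $N_\pm$, and $\Lambda_\pm$ is unitary for it. Propagating waves on $u$ have no halting amplitude.*

*(3) The eigenvalues of $\widetilde S_u|_N$ are $e^{ik_j(\omega)}$, with $k_j$ real analytic and $k_j'>0$.*

*Proof.* Let $\Lambda_+e=\mu e$, with $e\ne0$ and $|\mu|=1$. The corresponding wave on $u$ has equal flux at its two ends, so (4) shows that it has no halting amplitude. Polarizing (4) now gives
$$J(e,\phi_l)=J(\mu e,\phi_r)$$
for every wave $\phi$ on $u$. Taking $\phi$ to be a pure minus mode or a pure plus mode, we obtain
$$
J\big(e,(\Lambda_--\bar\mu)\alpha^-\big)=0,\qquad J\big(e,(\Lambda_+-\mu)\alpha^+\big)=0. \tag{5}
$$
By (R3), $e$ is orthogonal to all minus modes.

On plus modes $J$ is nonnegative, since $\|\rho_+\|\le1$. If $J(e,e)=0$, the Cauchy–Schwarz inequality makes $e$ orthogonal to these modes too. This contradicts the nondegeneracy of $J$, so $J(e,e)>0$. The second identity in (5) then excludes Jordan blocks at $\mu$ and makes $e$ orthogonal to all other generalized eigenspaces. The same argument applies to $\Lambda_-$. This proves (1) and (2).

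Finally, $k_j$ is real on the real axis and has positive imaginary part just above it. Its first nonconstant Taylor term must therefore be linear, with positive coefficient. ∎

The speed of the $j$th mode is $|u|/k_j'$. From now on, $N$ carries the inner product given by $J$ on $N_+$ and $-J$ on $N_-$. The Gram–Schmidt process gives local orthonormal bases of $N_\pm$ that are analytic in $\omega$.

### C. Choice of the Background

A wave on $w$ with $\psi_r=\lambda\psi_l$ is a *Bloch wave* with multiplier $\lambda$. Let $\nu(w,\omega)$ be the sum, over $|\lambda|=1$, of the dimensions of the spaces of Bloch waves. This number depends only on the periodic tape, and in particular it is unchanged by cyclic shifts of $w$. At regular frequencies, $\nu(u,\omega)=\nu_++\nu_-$. Define
$$
\nu_*(\omega)=\min_{w\in\mathcal W}\nu(w,\omega).
$$

Let $\mathcal Z_k$ be the set of Laurent polynomials with exponents in $[-d_+,d_-]$ that vanish identically or have at least $k$ zeros on the unit circle, counted with multiplicity. It is a closed cone by Hurwitz's theorem. We also use the fact that the determinant of an analytic matrix vanishes at a point to order at least the dimension of its kernel.

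**Lemma 7 (Minimal Background).** *For every $\varepsilon'>0$ there is $u\in\mathcal W$ with $\nu(u,\omega)=\nu_*(\omega)$ outside a set of measure at most $\varepsilon'$.*

*Proof.* We first show that, for each $v\in\mathcal W$,
$$
\lim_{\ell\to\infty}\ \sup_{x\in\mathcal W}\ \big|\{\omega:\nu(xv^\ell,\omega)>\nu(v,\omega)\}\big|=0. \tag{6}
$$
Use the modes of $v$, and write $t,t',r,r'$ for the blocks of $S_{v^\ell}$. Except at finitely many frequencies, Bloch waves on $xv^\ell$ correspond to the kernel of the matrix in
$$
\chi(\lambda)=\det\left[1-S_x\begin{pmatrix}\lambda^{-1}t&r'\\ r&\lambda t'\end{pmatrix}\right].
$$
Applying $S_{v^\ell}$ to the half-line waves gives
$$
t=(1-r'\rho_+)\Lambda_+^\ell,\qquad t'=(1-r\rho_-)\Lambda_-^\ell .
$$
Thus $t$ and $t'$ are within $e_\ell(\omega)$ of matrices of ranks at most $\nu_+$ and $\nu_-$, where $e_\ell\to0$ almost everywhere and $e_\ell$ does not depend on $x$. All the scattering matrices are contractions. So $\chi$ is within $Ce_\ell$ of the space of Laurent polynomials with exponents in $[-\nu_+,\nu_-]$.

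That space meets the closed cone $\mathcal Z_{\nu_++\nu_-+1}$ only at zero. By compactness of the unit sphere, the norm of an element of the cone is at most a constant times its distance from that space. On the set in (6), we therefore have $|\chi(1)|\le Ce_\ell$ almost everywhere.

As a function of $z$, the quantity $\chi(1)=\det(1-S_xS_{v^\ell})$ is bounded by $2^d$ in the disc and equals one at zero. For $0<\beta<1$, Jensen's inequality bounds the measure of $\{|\chi(1)|\le\beta\}$ by $d\log2/\log(1/\beta)$. The measure in (6) is thus at most
$$
|\{Ce_\ell>\beta\}|+\frac{d\log2}{\log(1/\beta)}.
$$
Letting $\ell\to\infty$ and then $\beta\to0$ proves (6).

Since $\mathcal W$ is countable, there are $v_1,\dots,v_k$, with $k\ge2$, such that $\min_i\nu(v_i,\omega)=\nu_*(\omega)$ outside a set of measure at most $\varepsilon'/2$. Take $u=v_1^\ell\cdots v_k^\ell$. For every $i$, a cyclic shift of $u$ has the form $xv_i^\ell$. The claim follows from (6) for large $\ell$. ∎

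### D. Transparency

Fix $u$ as in Lemma 7. Let $\Gamma_x$ be the restriction of $\widetilde S_x$ to $N$, followed by the spectral projection onto $N$.

**Proposition 8 (Transparency).** *Let $x\in\mathcal W$. For almost every $\omega$ with $\nu(u,\omega)=\nu_*(\omega)$, we have $\Gamma_x=\Gamma_x^+\oplus\Gamma_x^-$, with $\Gamma_x^\pm$ unitary on $N_\pm$. Moreover, for every $\ell$, a wave on $u^\ell xu^\ell$ with no incoming evanescent mode has no halting amplitude.*

*Proof.* Take a regular $\omega$ and a wave on $x$ with incoming modes $\xi\in N$. Extend it to $u^\ell xu^\ell$ with no incoming evanescent mode. Its evanescent parts at the two ends tend to zero as $\ell\to\infty$. Lemma 6 and (4) give
$$
\|\xi\|^2-\|\Gamma_x\xi\|^2=\sum_{k\in\mathbb Z}\|h_k\|^2. \tag{7}
$$
Hence $\Gamma_x$ is a contraction. Denote its diagonal blocks by $\Gamma_x^\pm$.

Bloch waves on $xu^\ell$ correspond to the kernel of the matrix in
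$$
\chi_\ell(\lambda)=\det\big[1-(\lambda^{-1}\Lambda_+^\ell\oplus\lambda\Lambda_-^\ell)\widetilde S_x\big].
$$
By the minimality of $\nu=\nu_++\nu_-$, every $\chi_\ell$ belongs to $\mathcal Z_\nu$.

We next identify some limits of $\chi_\ell$. Outside a countable set of frequencies, every integer relation $\sum_jn_jk_j(\omega)\in2\pi\mathbb Z$ holds identically near $\omega$. Differentiating, we find that the positive vector $(k_j'(\omega))$ is orthogonal to all these relations. Their orthogonal complement is a rational subspace, so it contains a vector $(m_j)$ of positive integers.

In an eigenbasis of $\widetilde S_u|_N$, put
$$
g(\zeta)=\operatorname{diag}(\zeta^{m_j})=g_+(\zeta)\oplus g_-(\zeta).
$$
Kronecker's theorem says that the limit points of $(e^{i\ell k_j})_j$ are exactly the points of the torus that satisfy all its multiplicative relations. So, for $|\zeta|=1$, the matrix $g(\zeta)$ is a limit of powers of $\widetilde S_u|_N$. The powers on evanescent modes tend to zero. Since $\mathcal Z_\nu$ is closed,
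$$
\chi(\lambda,\zeta)=\det{}_N\big[1-(\lambda^{-1}g_+(\zeta)\oplus\lambda g_-(\zeta))\Gamma_x\big]
$$
belongs to $\mathcal Z_\nu$ as a function of $\lambda$.

Its exponents lie in $[-\nu_+,\nu_-]$, and its two extreme coefficients have moduli $|\det\Gamma_x^+|$ and $|\det\Gamma_x^-|$. It must therefore be a constant multiple of $\lambda^{-\nu_+}\prod_{j=1}^\nu(\lambda-\lambda_j)$, with all $|\lambda_j|=1$. Consequently,
$$
\int_{|\lambda|=1}\log|\chi(\lambda,\zeta)|\,\frac{|d\lambda|}{2\pi}=\log|\det\Gamma_x^+|=\log|\det\Gamma_x^-|,
$$
where the value $-\infty$ is allowed.

For fixed $\lambda$, however, $\chi$ is a polynomial in $\zeta$ with constant term one. By Jensen's inequality, the mean of $\log|\chi|$ over $|\zeta|=1$ is nonnegative. Averaging over both variables gives $|\det\Gamma_x^\pm|\ge1$.

Since $\Gamma_x$ is a contraction, both diagonal blocks are unitary and the other blocks vanish. Equation (7) gives the last assertion. ∎

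We use four insertions: $x_1$ is the empty word, $x_2=u$, $x_3=w_0$ and $x_4=w_1$. For $x_1$, the conclusions of Proposition 8 follow from Lemma 6.

The conclusions hold for all four words on a set of measure at least $1-\varepsilon'$. All but countably many points of this set are accumulation points of it. Near each such point, the identity theorem shows that the off-diagonal blocks and the halting amplitudes vanish for complex $\theta$. Likewise, unitarity holds for nearby real $\theta$.

We obtain an open set $O$ of regular frequencies, of measure at least $1-\varepsilon'$, on which the *transfer matrices*
$$
M_j=\Gamma^+_{x_j}\oplus(\Gamma^-_{x_j})^{-1}
$$
are locally holomorphic, and unitary for real $\theta$. Note that $M_1=1$. Define blocks and their transfer matrices by
$$
B_j=u^Lx_ju^L,\qquad R_j=M_2^LM_jM_2^L .
$$

### E. Counting Transfer Matrices

Near almost every point of $O$, an analytic unitary change of basis splits the family $(M_j)$ into components that are irreducible at every nearby real point. To see this, note that the commutant of the family is closed under adjoints. Off a discrete set, it has locally constant dimension and an analytic basis. If its dimension exceeds one, choose a nonscalar analytic Hermitian section. Off another discrete set, this section has a nontrivial analytic spectral projection, which splits the family. Repeat the argument on each part.

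We can therefore choose finitely many closed intervals, each inside such a neighborhood, whose union $G$ has measure at least $1-2\varepsilon'$. The set $G$ does not depend on $L$. Near these intervals, for small $|\eta|$,
$$
\|R_j(\omega+i\eta)\|\le e^{CL|\eta|}. \tag{8}
$$

**Lemma 9 (Collision).** *There is an integer $C_1$ with the following property. For large $L$ and $m=C_1L^5$, there are distinct words $B_{j_1}\cdots B_{j_m}$ and $B_{j'_1}\cdots B_{j'_m}$ of equal length such that*
$$
\|R_{j_m}\cdots R_{j_1}-R_{j'_m}\cdots R_{j'_1}\|\le Ce^{-L}
$$
*whenever $\omega\in G$ and $|\eta|\le1/(mL)$.*

*Proof.* Consider one interval and one irreducible component. Divide each $M_j$ by a holomorphic root of its determinant, so that $\det M_j=1$, and normalize $R_j$ accordingly. We restore these scalars at the end. The constants below are independent of $C_1$ once $L$ is large.

*Step 1: a moment bound.* At $\theta=\omega+i\eta$, define the positive map
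$$
\Phi_\eta(X)=\frac14\sum_{j=1}^4R_j^*XR_j .
$$
For real $\theta$, the map $X\mapsto\frac14\sum_jM_j^*XM_j$ preserves the Hilbert–Schmidt norm of $X$ only if its four terms are equal. Since $M_1=1$, irreducibility then forces $X$ to be scalar. By compactness, this map is a strict contraction on traceless matrices, uniformly on a slightly larger interval. The map $\Phi_0$ differs from it by unitary conjugations. Hence $(1-\Phi_0)^{-1}$ is bounded on traceless matrices, uniformly in $L$ and $\omega$.

For $|\eta|\le c/L$, Eq. (8) and Cauchy's estimates give
$$
R_j(\omega+i\eta)=R_j(\omega)\big(1+\eta F_j+O(L^2\eta^2)\big),\qquad F_j=iR_j^{-1}R_j' .
$$
Each $F_j$ is Hermitian and traceless, with norm $O(L)$. Set
$$
Y=(1-\Phi_0)^{-1}\Big(\tfrac12\sum_jF_j\Big),\qquad X=1+\eta Y .
$$
Then $\|Y\|=O(L)$, so $\frac12\le X\le2$ if $c$ is small. The terms of first order in $\eta$ cancel in $\Phi_\eta(X)-X$. Therefore
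$$
\Phi_\eta(X)\le(1+CL^2\eta^2)X .
$$
Choose $j_1,\dots,j_m$ independently and uniformly, and put $\Pi=R_{j_m}\cdots R_{j_1}$. Since $\mathbb E\,\Pi^*X\Pi=\Phi_\eta^m(X)$, we obtain
$$
\mathbb E\|\Pi(\omega+i\eta)\|^2\le C\exp(CmL^2\eta^2). \tag{9}
$$

*Step 2: a short description.* Put $\delta=(mL)^{-1/2}=C_1^{-1/2}L^{-3}$. Integrate (9) over the complex $4\delta$-neighborhood of the interval, and sum over all intervals and components. By Markov's inequality, the resulting sum of integrals of $\|\Pi\|^2$ is at most $e^{CL}$ for at least half of the $4^m$ sequences. Call these sequences *good*. For a good sequence, the mean value inequality gives $\|\Pi\|\le e^{CL}$ on all the $3\delta$-neighborhoods.

Cover the region $\omega\in G$, $|\eta|\le1/(mL)$ by $O(1/\delta)$ discs of radius $\delta$ centered on the intervals. On a disc with center $\omega_0$, expand $\Pi$ in powers of $(\theta-\omega_0)/\delta$. The $k$th coefficient is at most $e^{CL}2^{-k}$. Record the first $O(L)$ coefficients to precision $e^{-2L}$, keeping enough of them that two good sequences with the same record have products within $e^{-L}$ on the disc.

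This takes $O(L^2)$ bits per disc. The total number of records is at most
$$
\exp(CL^2/\delta)=\exp\big(Cm/\sqrt{C_1}\big).
$$
Also record how often each of the four indices occurs. This multiplies the count by at most $(m+1)^4$.

*Step 3: the collision.* A sequence is determined by its word together with the pattern obtained by identifying the indices 3 and 4. Indeed, $|w_0|=|w_1|$, so the pattern fixes the position of every block. Each word thus arises from at most $3^m$ sequences, and the good sequences give at least $\frac12(4/3)^m$ distinct words.

If $C_1$ is large, two distinct words have the same record. Their index counts agree, so their lengths and their scalar factors agree. These factors are bounded by $e^{CmL|\eta|}\le C$. Restoring them and undoing the changes of basis proves the lemma. ∎

The words of Theorem 2 will be
$$
x=u^LB_{j_1}\cdots B_{j_m}u^L,\qquad y=u^LB_{j'_1}\cdots B_{j'_m}u^L .
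$$
They belong to $\mathcal W$ and have length $O(L^6)$. Below, unprimed and primed operators refer to the two tapes in (2).

### F. Replacement of Waves

**Lemma 10 (Replacement).** *Let $f$ be a fixed vector supported on finitely many cells around the endmarkers. Let $\tau=e^{c_1L}$, with $c_1>0$ sufficiently small, and put $z=e^{i\omega-1/\tau}$. As $L\to\infty$,*
$$
\|H_{\rm acc}(1-zK)^{-1}f\|-\|H'_{\rm acc}(1-zK')^{-1}f\|\longrightarrow0
$$
*uniformly in $\omega\in G$ and in the words $s,s'$.*

*Proof.* We first describe waves on one block. Since $\Gamma_{x_j}^-$ is invertible, a wave on $x_j$ is a bounded linear function of two freely chosen vectors: its propagating part at the left end, and its incoming evanescent modes. Along $u^L$, propagating parts change by bounded factors, while evanescent modes decay exponentially in their respective directions. This gives two facts.

(i) For $\alpha\in N$, there is a wave $W_j\alpha$ on $B_j$ with left propagating part $\alpha$ and no incoming evanescent mode. Its right propagating part is $R_j\alpha$, and its evanescent parts at both ends are $O(e^{-cL}\|\alpha\|)$. It has no halting amplitude, by Sec. V D.

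(ii) A wave on $B_j$ with left propagating part $\alpha$ and incoming evanescent modes of norm at most $\beta$ differs from $W_j\alpha$ by $O(\beta)$, in every cell and at both ends.

Now let $\Psi=(1-zK)^{-1}f$. Its norm is $O(\tau)$, and for large $L$ it restricts to a wave on $x$. Let $b_0,\dots,b_m$ be the bonds that delimit the blocks of $x$. Each has $L$ copies of $u$ on both sides. The evanescent part of $\Psi$ at each $b_k$ is therefore $O(\tau e^{-cL})$.

Let $\alpha_k$ be the propagating part at $b_k$. Facts (i) and (ii) give
$$
\alpha_k=R_{j_k}\alpha_{k-1}+O(\tau e^{-cL}),
$$
and they bound the halting amplitude in each cell between $b_0$ and $b_m$ by $O(\tau e^{-cL})$. All products of at most $m$ matrices $R_j$ are bounded, by (8). Using Lemma 9, we get
$$
\alpha_m=R_{j'_m}\cdots R_{j'_1}\alpha_0+O(m\tau e^{-cL}). \tag{10}
$$

Define a vector $\widetilde\Psi$ on the second tape. Outside the segment from $b_0$ to $b_m$, it equals $\Psi$. On the $k$th block of $y$, it equals $W_{j'_k}R_{j'_{k-1}}\cdots R_{j'_1}\alpha_0$. By (i) and (10), the data of adjacent pieces differ by $O(m\tau e^{-cL})$. These differences are the only errors in the equation $(1-zK')\widetilde\Psi=f$. Since $\|(1-zK')^{-1}\|\le2\tau$,
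$$
\|\widetilde\Psi-(1-zK')^{-1}f\|\le L^C\tau^2e^{-cL}.
$$

Outside the segment, $H'_{\rm acc}\widetilde\Psi$ equals $H_{\rm acc}\Psi$. Inside it, the former vanishes and the latter has norm at most $L^C\tau e^{-cL}$. All these errors tend to zero if $2c_1<c$. ∎

### G. Derivation of Theorem 2

It remains to control the frequencies outside $G$. Near the endmarkers, both circular tapes agree with the infinite tape
$$
\cdots\gamma'\gamma'\dashv\ \vdash\gamma\gamma\cdots .
$$
Let $K_\infty$ be its contraction. On any tape, the vector $\Psi=(1-zK)^{-1}f$ satisfies, for $|z|<1$,
$$
|z|^2\|H\Psi\|^2\le\|\Psi\|^2-\|zK\Psi\|^2=\|f\|^2+2\operatorname{Re}\sum_{k\ge1}z^k\langle f,K^kf\rangle . \tag{11}
$$
For $K=K_\infty$, the right side is a nonnegative harmonic function. It is thus the Poisson integral of a positive measure $\mu_f$. The following lemma is proved in Appendix B.

**Lemma 11 (Initial State).** *We have $\Psi_{\rm in}=f+g$, where $\mu_f$ is absolutely continuous, and $g$ lies in the closed span of the exponentially decaying eigenvectors of $K_\infty$ with eigenvalues of modulus one.*

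*Proof of Theorem 2.* Choose $\varepsilon'$ so that every set of measure at most $2\varepsilon'$ has $\mu_f$-measure less than $\varepsilon^2$. Construct $u$ and $G$ with this $\varepsilon'$.

Since $G$ is a finite union of intervals, there is a trigonometric polynomial $\varphi\ge\mathbf 1_{G^c}$ with $\int\varphi\,d\mu_f<\varepsilon^2$. This integral is continuous in $f$. So there is a finitely supported $f_0$ with
$$
\|f-f_0\|<\varepsilon,\qquad\int\varphi\,d\mu_{f_0}<\varepsilon^2 .
$$
Choose also a finite sum $g_0$ of the eigenvectors in Lemma 11 with $\|g-g_0\|<\varepsilon$. Let $g_L$ be its truncation to the cells within distance $L/2$ of the endmarkers.

With $\tau=e^{c_1L}$, define the discounted acceptance operator
$$
\mathcal A\phi=\big(e^{-k/\tau}H_{\rm acc}K^k\phi\big)_{k\ge0}.
$$
The identity $K^*K+H^*H=1$ gives $\|\mathcal A\|\le1$. By definition,
$$
e^{-2T/\tau}P_T\le\|\mathcal A\Psi_{\rm in}\|^2\le P_\infty . \tag{12}
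$$

*The bound part.* An eigenvector with unimodular eigenvalue has no halting amplitude. After truncation, its eigenvalue equation and the vanishing of its halting amplitude hold on both tapes up to $O(e^{-cL})$. It follows that $\|HK^kg_L\|\le C(k+1)e^{-cL}$. Hence $\|\mathcal Ag_L\|\le C\tau^{3/2}e^{-cL}$, and likewise for $\mathcal A'$. We fix $c_1$ small enough that this tends to zero and Lemma 10 applies.

*The continuous part.* With $z=e^{i\omega-1/\tau}$, Parseval's identity gives
$$
\|\mathcal Af_0\|^2=\int\|H_{\rm acc}(1-zK)^{-1}f_0\|^2\,\frac{d\omega}{2\pi}.
$$
By Lemma 10, the integrals over $G$ for the two tapes differ by $o(1)$.

The integral over $G^c$ is at most $|z|^{-2}$ times the integral of $\varphi$ against the right side of (11). That integral involves only the moments $\langle f_0,K^kf_0\rangle$ with $k\le\deg\varphi$. For large $L$, these agree with the moments of $K_\infty$. So the upper bound tends to $\int\varphi\,d\mu_{f_0}<\varepsilon^2$ on both tapes. Therefore
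$$
\big|\|\mathcal Af_0\|-\|\mathcal A'f_0\|\big|\le\varepsilon+o(1).
$$

Since $\|\Psi_{\rm in}-f_0-g_L\|\le2\varepsilon+o(1)$, the norms $\|\mathcal A\Psi_{\rm in}\|$ and $\|\mathcal A'\Psi_{\rm in}\|$ differ by at most $5\varepsilon+o(1)$. Their squares differ by at most $10\varepsilon+o(1)$, uniformly in $s,s'$. For $T\le\sqrt\tau$ and large $L$, Eq. (12) now gives (2), in both directions, with $11\varepsilon$ in place of $\varepsilon$. Rescaling $\varepsilon$ completes the proof. ∎

## VI. CONCLUSION

A quantum head lets a finite automaton compare two lengths in linear time. Comparing two arbitrary words, by contrast, takes time $2^{\Omega(n^{1/6})}$. The reason is that, in a minimal periodic background, the propagating modes undergo only unitary transformations, and long random products of these retain too little information about the input.

The optimal exponent remains to be determined. In particular, we do not know whether palindromes require time $2^{\Omega(n)}$ with a quantum head, as they do with a classical one.

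## Appendix A: Proof of Lemma 1

For $\sigma\in\Sigma$, put $\hat A_\sigma(\lambda)=\sum_e\lambda^eA^e_\sigma$. Any two letters can occur at distance one or two in a long input. The orthonormality of the columns of $U$ therefore shows that, on $|\lambda|=1$, the product $\hat A_\sigma^*\hat A_{\sigma'}$ is constant and equals the identity when $\sigma=\sigma'$.

Fix a letter $a$. Then $\hat A_\sigma=\hat A_aC_\sigma$, with $C_\sigma$ a constant unitary matrix. Let $W$ be the translation-invariant unitary with symbol $\hat A_a$. The unitary $W^*U$ acts as $C_\sigma$ on every cell that holds a letter $\sigma$. It consequently preserves the span of the two adjacent endmarker cells. For long inputs, it acts there by a unitary $C_{\rm end}$ that does not depend on the input.

Add a mark bit to the state. The following three coin-and-move steps implement $W^*U$ on unmarked states.

1. Flip the mark at $\dashv$, and move marked states to the right.
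2. Apply $C_\sigma$ at each letter. At $\vdash$, apply $C_{\rm end}$ to the marked and unmarked copies together. Move marked states to the left.
3. Flip the mark at $\dashv$, and do not move.

For $W$, we use the following factorization theorem [16, Ch. 14]. A square matrix polynomial that is unitary on the unit circle is a constant unitary times a finite product of factors $1-P+\lambda P$, with each $P$ an orthogonal projection. Apply it to $\lambda\hat A_a$ and diagonalize each $P$. This writes $W$ as a fixed sequence of coins and state-dependent moves, which we end with a step that does not move.

Let $\kappa$ be the total number of steps, and add a clock in $\mathbb Z/\kappa$ that selects the current one. Declare a state accepting or rejecting when its clock is zero and its original state is accepting or rejecting, respectively. The resulting automaton is in normal form, and $\kappa$ of its steps reproduce one original step. ∎

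## Appendix B: Proof of Lemma 11

An eigenvector of a contraction with unimodular eigenvalue is also an eigenvector of the adjoint. The closed span of these eigenvectors therefore reduces $K_\infty$. Let $g$ be the orthogonal projection of $\Psi_{\rm in}$ onto this span, and put $f=\Psi_{\rm in}-g$. Then $\mu_{\Psi_{\rm in}}=\mu_f+\mu_g$.

For $|\zeta|=1$, the mean ergodic theorem gives $(1-r)(1-r\zeta K_\infty)^{-1}f\to0$ as $r\uparrow1$. So $\mu_f$ has no atoms.

On the two endmarker cells, $(1-zK_\infty)^{-1}\Psi_{\rm in}$ solves a finite linear system in which the two half-lines are replaced by their reflection matrices from Sec. V B. The system has algebraic coefficients and is nonsingular near $z=0$. Hence $\langle\Psi_{\rm in},(1-zK_\infty)^{-1}\Psi_{\rm in}\rangle$ is algebraic, and it continues holomorphically through all but finitely many points of the circle. The singular part of $\mu_{\Psi_{\rm in}}$ is thus carried by a finite set. It follows that $\mu_f$ is absolutely continuous.

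It remains to approximate each eigenvector by exponentially decaying ones. An eigenvector with eigenvalue $\bar z$, where $|z|=1$, is a square-summable wave at $z$. Let $\mathcal V$ be the finite-dimensional space of left data of square-summable waves on $\gamma\gamma\cdots$. Each datum in $\mathcal V$ has a unique extension of least norm, which depends linearly on the datum.

The part of this extension after its first period is again of least norm for its own datum, since otherwise we could replace it by a smaller one. Its successive data are therefore given by the powers of one linear map on $\mathcal V$. These powers tend to zero, so the extension decays exponentially.

Now replace a distant right tail of the eigenvector by the least-norm wave with the same datum, and do the same on the left. The result is an exponentially decaying eigenvector. The change has norm at most twice that of the removed tails, which can be made arbitrarily small. ∎

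## Appendix C: Proof of Proposition 5

Use a right-moving state $q_R$, a left-moving state $q_L$, and stationary states $q_0,q_1,q_2,q_{\rm acc},q_{\rm rej}$. All coins are the identity, except that $V_\vdash$ is a unitary extension of
$$
q_0\mapsto\frac{q_1+q_L}{\sqrt2},\qquad q_1\mapsto q_R,\qquad q_L\mapsto q_2,
$$
$$
q_R\mapsto\frac{q_{\rm acc}+q_{\rm rej}}{\sqrt2},\qquad q_2\mapsto\frac{q_{\rm acc}-q_{\rm rej}}{\sqrt2}.
$$
The two branches go around the circular tape in opposite directions. At time $k+1$, for $1\le k\le n$, they scan cells $k$ and $n+1-k$. At all other times, both scan endmarkers. They meet at $\vdash$ at time $n+3$, in the states $q_R$ and $q_2$.

On a palindrome, every symbol measurement has a certain outcome. The superposition survives, and the last step accepts with probability one. On any other input, some measurement selects a single branch, and the last step accepts with probability $1/2$. ∎
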